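# Optimal rates and long-time behaviour for cell rolling with an arbitrary convex linkage potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milišić and Schmeiser justified the friction limit of a delay model of leukocyte rolling in two cases: Lipschitz linkage forces, and forces with finitely many jumps when the limiting data are constant and the limiting velocity is nonzero. We prove the limit for every convex potential and for measurable time-dependent data, including stick–slip motion. For constant data the error is $O(\varepsilon)$, uniformly in time and with a sharp constant. For data of bounded variation we obtain a rate governed by the tail of the age distribution, and we prove that it is optimal. We also show that the bounded term in their long-time expansion converges, a question they left open.

## 1. The problem and known results

We study the scalar model

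$$
\dot z_\varepsilon(t)+\int_0^\infty \partial\psi\Big(\frac{z_\varepsilon(t)-z_\varepsilon(t-\varepsilon a)}{\varepsilon}\Big)\rho(a,t)\,da\ni v(t)\quad(t>0),\qquad z_\varepsilon=z_p\ \text{ on }(-\infty,0], \tag{1}
$$

which goes back to Grec, Maury, Meunier and Navoret [GMMN]. Here $\psi$ is the energy of a linkage, $\rho$ is the density of linkages of age $a$, and $v$ is the blood velocity. The formal limit $z_0$ equals $z_p$ for $t\le0$. For $t\ge0$ it is given by

$$
z_0(t)=z_p(0)+\int_0^t\gamma(s)\,ds,\qquad \gamma(t)+\int_0^\infty\partial\psi(a\gamma(t))\rho(a,t)\,da\ni v(t). \tag{2}
$$

To our knowledge, the best results for nonlinear linkage forces are those of Milišić and Schmeiser [MS], whose arXiv numbering we follow. They assume that $\psi$ is even and convex, $v\in C^1$, $z_p$ is bounded and Lipschitz, and $t\mapsto\rho(\cdot,t)$ is bounded and continuous in $L^1((1+a^2)da)$.

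* **If $\psi'$ is Lipschitz**, then $z_\varepsilon\to z_0$ (Theorem 3.2, stated without a rate). For $\varepsilon=1$ and integrably convergent data, $z(t)=\gamma_\infty t+O(1)$ (Theorem 3.3). The behaviour of the $O(1)$ term is left open, except in a linear case with $v=0$.
* **If $\psi$ is only Lipschitz**, a solution exists (Theorem 4.1). Convergence (Theorems 4.2 and 4.3) requires four more hypotheses: $\psi'$ is Lipschitz between finitely many jumps, the limiting data are constant in time, $\rho$ is bounded, and $\gamma\ne0$. The stated rate is $\varepsilon|\ln\varepsilon|$; the last step of the proof, as written, gives its square root. General $\psi$ is left open (Remark 4.1). The long-time result is $z(t)=\gamma_\infty t+o(t)$ (Theorem 4.4).

The earlier paper [MO] and the later papers [AM, MSo, BMP] concern linear linkage forces.

Comparison principles were used for these models in [MO, MS]. Our convergence proof follows the monotonicity and consistency strategy of Barles and Souganidis [BS]. Convergence to a constant is a classical topic for delay equations solved by every constant [K, HKT], and the smooth case of Theorem 4(b) below is in that tradition. All proofs here are self-contained.

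## 2. Results

Throughout, $\psi:\mathbb R\to\mathbb R$ is convex with a minimum at $0$, and $\psi'_\pm$ are its one-sided derivatives. Put

$$\beta(r)=\max\{\psi'_+(r),-\psi'_-(-r)\},\qquad r\ge0 .$$

Then $\beta$ is nondecreasing and $|\psi'_\pm(u)|\le\beta(|u|)$. The past $z_p$ is Lipschitz with constant $L_p$.

By *data* we mean $X(t)=(\rho(\cdot,t),v(t))$, where $v$ is measurable and locally bounded, $\rho\ge0$ is measurable, and

$$
\sup_{t}\int_0^\infty(1+\beta(Ma))\rho(a,t)\,da<\infty\quad\text{for every }M>0. \tag{H}
$$

Bounded mass suffices for (H) if $\psi$ is Lipschitz. Bounded mass and first moment suffice if $\psi'$ is Lipschitz. We write

$$\mu(t)=\int_0^\infty\rho(a,t)\,da,\qquad \|(\rho,v)\|_M=|v|+\int_0^\infty\beta(Ma)|\rho(a)|\,da .$$

Solutions of (1) are understood as in [MS]; see Section 3.

**Theorem 1 (convergence).** *Problems (1) and (2) have unique solutions, and $z_\varepsilon\to z_0$ uniformly on every $[0,T]$. This remains true if $z_\varepsilon$ has data $X_\varepsilon$ such that $\int_0^T\|X_\varepsilon-X\|_M\,dt\to0$ for every $M$.*

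For the rates, fix $T$ and $M\ge\max(L_p,\sup_{[0,T]}|v|)$. Set

$$b(a)=\beta(Ma),\qquad R(A)=\sup_{0\le t\le T}\int_A^\infty b(a)\rho(a,t)\,da,\qquad E_\varepsilon=\max_{[0,T]}|z_\varepsilon-z_0|.$$

We call the data *BV* if there is a nondecreasing function $V$ on $[0,T]$ with $V(0)=0$ and $\|X(t)-X(s)\|_M\le V(t)-V(s)$ for $s<t$.

**Theorem 2 (rates).**

*(a) Let $\rho$ be independent of $t$. Suppose that $v$ is constant (and put $n=0$), or that $[0,T]$ is the union of $n$ closed intervals on each of which $v$ is monotone. Then*

$$E_\varepsilon\le 2(n+1)\,\varepsilon\int_0^\infty a\,b(a)\rho(a)\,da .$$

*For constant $v$ this bound is independent of $T$, and the factor $2$ is optimal.*

*(b) For BV data and every $A>0$,*

$$E_\varepsilon\le 2\varepsilon A\,\big(V(T)+R(0)\big)+2T\,R(A).$$

*(c) For BV data, $E_\varepsilon\le C\varepsilon$ if the following three conditions hold:*

* *$\rho(a,t)\le\bar\rho(a)$, where $\bar\rho$ is nonincreasing and $\int(1+a^2)\bar\rho\,da<\infty$;*
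* *on $\mathbb R\setminus\{0\}$ the measure $\psi''$ is at most $\Lambda\,du+\nu$, where $\Lambda\ge0$ is a constant and $\nu\ge0$ is a measure with $\int|u|^{-1}\nu(du)<\infty$;*
* *either $\psi$ is differentiable at $0$, or $\inf_{[0,T]}\mu>0$.*

For an $L$-Lipschitz convex $\psi$ and constant data, (a) reads

$$\sup_{t\ge0}|z_\varepsilon(t)-z_0(t)|\le 2L\varepsilon\int_0^\infty a\rho(a)\,da .$$

This improves the rate of [MS, Theorem 4.2]. It also removes the hypotheses on the jumps, on $\gamma$, and on the boundedness and second moment of $\rho$. The condition on $\psi''$ in (c) covers both classes of potentials for which [MS] proves convergence.

For Lipschitz $\psi$ and time-independent $\rho$, (b) gives $E_\varepsilon\le C\,r(\varepsilon)$, where

$$r(\varepsilon)=\inf_{A>0}\Big(\varepsilon A+\int_A^\infty\rho(a)\,da\Big).$$

**Theorem 3 (optimality).** *Let $\rho=\rho(a)$ have positive mass and satisfy $\int(1+a^p)\rho\,da<\infty$ for some $p>1$. Let $\eta$ be any positive function with $\eta(\varepsilon)=o(r(\varepsilon))$. Then, for $T=1$, there are an even, convex, $1$-Lipschitz $\psi$, a force $v\in C^1([0,1])$ and a bounded Lipschitz $z_p$ such that*

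$$\limsup_{\varepsilon\to0}E_\varepsilon/\eta(\varepsilon)=\infty .$$

Thus the optimal rate over all Lipschitz convex potentials is $\varepsilon|\ln\varepsilon|$ for $\rho=e^{-a}$. It is $\varepsilon^{q/(q+1)}$ for $\rho=(1+a)^{-1-q}$ with $q>1$.

The last two theorems use a condition on $\psi$ and a time-independent kernel $\rho$:

$$
\psi'\text{ is Lipschitz},\quad\textbf{or}\quad\sum_{n\ge1}(1+\beta(Mn))\,\|\rho\|_{L^\infty(n-1,n)}<\infty\ \text{ for every }M. \tag{L}
$$

For any $\psi$, this holds if $\rho$ is bounded, satisfies (H), and is either nonincreasing or compactly supported.

**Theorem 4 (long time).** *Let $z$ solve (1) with $\varepsilon=1$. Let $X_\infty=(\rho_\infty,v_\infty)$ be time-independent data, with velocity $\gamma_\infty$ given by (2). Suppose that, for every $M$,*

$$\int_0^\infty\|X(t)-X_\infty\|_M\,dt<\infty,\qquad\int_0^\infty a\,\beta(Ma)\rho_\infty(a)\,da<\infty .$$

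*(a) The function $z(t)-\gamma_\infty t$ is bounded on $[0,\infty)$.*

*(b) If $(\psi,\rho_\infty)$ satisfies (L), then $z(t)-\gamma_\infty t$ has a finite limit as $t\to\infty$.*

*(c) If, in addition to (L), $\|X(t)-X_\infty\|_M\to0$ for every $M$, then $\|\dot z-\gamma_\infty\|_{L^\infty(t,\infty)}\to0$.*

The hypotheses of [MS, Theorem 3.3] imply those of (b). Indeed, $\beta(r)\le Cr$ there, and $\rho_\infty$ has a second moment by Fatou's lemma. So the $O(1)$ term of that theorem always converges.

**Theorem 5 (velocities).** *Let $\psi$ be Lipschitz, let $v$ and $t\mapsto\rho(\cdot,t)\in L^1$ be continuous, and let $(\psi,\rho(\cdot,t))$ satisfy (L) for each $t$. Then $\dot z_\varepsilon\to\gamma$ in $L^\infty(\tau,T)$ whenever $0<\tau<T$.*

We do not know whether (L) can be dropped for integrable kernels. Theorem 4(b) fails for general measures: if $\psi=|u|$, $\rho=\delta_1$ and $v=0$, every $1$-periodic $1$-Lipschitz function is a solution.

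## 3. Comparison and the proof of Theorem 1

All trajectories below are Lipschitz on each half-line $(-\infty,T]$ on which they are considered. Define

$$u_z(a,t)=\frac{z(t)-z(t-\varepsilon a)}{\varepsilon},\qquad N_\pm[z](t)=\int_0^\infty\psi'_\pm(u_z(a,t))\rho(a,t)\,da .$$

Let $f\ge0$. We call $z$ a *subsolution*, respectively a *supersolution*, *with error $f$* if, almost everywhere,

$$\dot z+N_-[z]\le v+f,\qquad\text{respectively}\qquad \dot z+N_+[z]\ge v-f .$$

If both hold, $z$ is an *$f$-solution*. A *solution* is a $0$-solution. This is the notion of [MS], because $[N_-,N_+]$ is the subdifferential at $w=z(t)$ of $w\mapsto\varepsilon\int\psi((w-z(t-\varepsilon a))/\varepsilon)\rho\,da$.

We use two elementary facts.

**Change of data.** If $z$ is $M$-Lipschitz, replacing $X$ by $\tilde X$ changes $N_\pm[z](t)-v(t)$ by at most $\|X(t)-\tilde X(t)\|_M$.

**Semicontinuity.** The function $\psi'_-$ is lower semicontinuous and $\psi'_+$ is upper semicontinuous. Suppose $z_n\to z$ locally uniformly, with a common Lipschitz constant. Then (H) and Fatou's lemma give

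$$\liminf N_-[z_n](t)\ge N_-[z](t),\qquad\limsup N_+[z_n](t)\le N_+[z](t). \tag{3}$$

For time-independent $\rho$, the left sides may be evaluated at times $t_n\to t$.

**Lemma 6 (comparison).** *On $(t_0,T)$, let $x$ be a subsolution with error $f$ and $y$ a supersolution with error $g$. Then, for $t_0\le t\le T$,*

$$x(t)-y(t)\le\sup_{s\le t_0}(x-y)(s)+\int_{t_0}^t(f+g)\,ds .$$

*Proof.* We may assume the supremum is finite. The function $m(t)=\sup_{s\le t}(x-y)(s)$ is nondecreasing and Lipschitz on $[t_0,T]$.

Consider a time $t$ at which $x,y,m$ are differentiable, both differential inequalities hold, and $\dot m(t)>0$. Then $(x-y)(t)=m(t)$, since otherwise $m$ would be constant near $t$. Hence $\dot m(t)=\dot x(t)-\dot y(t)$.

Moreover, $(x-y)(s)\le m(s)<m(t)$ for all $s<t$. So $u_x(a,t)>u_y(a,t)$ for every $a>0$. This inequality is strict, so $\psi'_-(u_x)\ge\psi'_+(u_y)$. Thus $N_-[x](t)\ge N_+[y](t)$ and $\dot m(t)\le f(t)+g(t)$.

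The last bound is trivial where $\dot m=0$. Integrating it proves the lemma. ∎

### Existence and uniqueness for (1)

Uniqueness follows from Lemma 6, so it suffices to construct a solution on each $[0,T]$. Let $\Pi$ be the projection onto $[-K,K]$. Define $z_n=z_p$ on $(-\infty,0]$ and, in successive steps of length $1/n$,

$$\dot z_n(t)=\Pi\big(v(t)-N_+[z_n(\cdot-1/n)](t)\big).$$

A subsequence converges uniformly to a Lipschitz function $z$. Integrate over arbitrary intervals and use $N_-\le N_+$, (3) and Fatou's lemma. This gives

$$\Pi(v-N_+[z])\le\dot z\le\Pi(v-N_-[z])\quad\text{a.e.}$$

Let $m(t)=\max_{[0,t]}z$. At almost every $t$ with $\dot m(t)>0$ we have $z(t)=m(t)$ and $\dot z(t)=\dot m(t)$. At such times $u_z(a,t)\ge-L_pa$ for all $a$, so

$$\dot m\le C_0:=\sup_{[0,T]}|v|+\sup_t\int\beta(L_pa)\rho\,da .$$

The same argument for the minimum gives $|z-z(0)|\le C_0T$ on $[0,T]$. Hence $|u_z|\le2C_0T/\varepsilon+L_pa$. Since

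$$\beta(r+r')\le\beta(2r)+\beta(2r'), \tag{4}$$

(H) bounds $N_\pm[z]$ independently of $K$. For large $K$ the projection is therefore inactive, and $z$ is a solution.

### The limit equation

Put $F_\pm(p,t)=\int\psi'_\pm(ap)\rho(a,t)\,da$. These are the one-sided limits of a nondecreasing function of $p$. They coincide for $p\ne0$, since $\psi'$ has at most countably many jumps. Hence there is exactly one $\gamma(t)$ with

$$F_-(\gamma(t),t)\le v(t)-\gamma(t)\le F_+(\gamma(t),t),$$

which is the meaning of (2). It satisfies $|\gamma|\le|v|$. It is measurable because $\{\gamma\le p\}=\{p+F_+(p,\cdot)\ge v\}$.

Define $\zeta(a,t)=\psi'_+(a\gamma(t))$ if $\gamma(t)\neq0$. If $\gamma(t)=0$, put $\zeta(a,t)=v(t)/\mu(t)$, with $0/0=0$. Then

$$\zeta(a,t)\in\partial\psi(a\gamma(t)),\qquad\gamma(t)+\int\zeta(a,t)\rho(a,t)\,da=v(t). \tag{5}$$

### Convergence

Fix $\delta>0$ and let $y=z_0+\delta t_+$. By (5), $y$ is a supersolution with error

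$$g_\varepsilon(t)=\int\big(\zeta(a,t)-\psi'_+(u_y(a,t))\big)_+\rho(a,t)\,da .$$

For almost every $t>0$ and every $a>0$, we have $u_y(a,t)\to a(\gamma(t)+\delta)>a\gamma(t)$ as $\varepsilon\to0$. The integrand therefore vanishes for small $\varepsilon$. On $[0,T]$ it is bounded by $2\beta((M+\delta)a)\rho$, with $M$ as in Theorem 2. Thus $\int_0^Tg_\varepsilon\to0$, and Lemma 6 gives

$$\limsup_{\varepsilon\to0}\max_{[0,T]}(z_\varepsilon-z_0)\le\delta T .$$

The subsolution $z_0-\delta t_+$ gives the opposite bound. Now let $\delta\to0$. For data $X_\varepsilon$, the errors increase by at most $\|X_\varepsilon-X\|_{M+\delta}$, and the conclusion is the same. Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

Write $u=u_{z_0}$, so that $|u|\le Ma$. Define

$$d(a,t)=\operatorname{dist}\big(\zeta,\partial\psi(u)\big)=\max\{0,\ \psi'_-(u)-\zeta,\ \zeta-\psi'_+(u)\}\le2b(a).$$

By (5), $z_0$ is an $f$-solution with $f=\int d\,\rho\,da$. Lemma 6 gives

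$$E_\varepsilon\le\int_0^T\!\!\int_0^\infty d(a,t)\rho(a,t)\,da\,dt. \tag{6}$$

If $t\ge\varepsilon a$, then $u/a$ is the mean of $\gamma$ over $[t-\varepsilon a,t]$. This interval therefore contains points $s_\pm$ with $a\gamma(s_-)\le u\le a\gamma(s_+)$. It follows that $\psi'_-(u)\le\zeta(a,s_+)$ and $\psi'_+(u)\ge\zeta(a,s_-)$. Hence

$$d(a,t)\le\sup_{s\in[t-\varepsilon a,t]}|\zeta(a,s)-\zeta(a,t)|\qquad(t\ge\varepsilon a). \tag{7}$$

For nondecreasing $U$ and $h>0$ we also have

$$\int_0^T\big(U(t)-U((t-h)_+)\big)\,dt\le h\,\big(U(T)-U(0)\big). \tag{8}$$

### Part (a)

For time-independent $\rho$, both $\gamma(t)$ and $\zeta(a,t)$ are nondecreasing functions of the number $v(t)$. So $\zeta(a,\cdot)$ has total variation at most $2n\,b(a)$.

For $t<\varepsilon a$ use $d\le2b$. For $t\ge\varepsilon a$ use (7), and apply (8) to the variation function of $\zeta(a,\cdot)$. This gives

$$\int_0^Td(a,t)\,dt\le2\varepsilon a\,b(a)+2n\,\varepsilon a\,b(a),$$

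and (6) yields the estimate.

For sharpness, take $\psi=|u|$ and a constant $v>\mu$. Then $b=1$, $\gamma=v-\mu$ and $|\dot z_\varepsilon|\le c:=v+\mu$ for $t>0$. Take $z_p(s)=K\min(|s|,T)$ with $K>c$, and put $\kappa=1+c/K$.

If $0<t\le T$ and $\varepsilon a>\kappa t$, then $z_p(t-\varepsilon a)>ct\ge z_\varepsilon(t)$. These linkages have negative elongation, so

$$\dot z_\varepsilon(t)\ge\gamma+2\int_{\kappa t/\varepsilon}^\infty\rho\,da .$$

Integrating in $t$ gives

$$\liminf_{\varepsilon\to0}\frac{E_\varepsilon}{\varepsilon}\ge\frac2\kappa\int_0^\infty a\rho\,da, \tag{9}$$

and $\kappa\to1$ as $K\to\infty$.

### Part (b)

Fix $s,t\in[0,T]$. The number $\gamma(s)-\gamma(t)$ and the numbers $\zeta(a,s)-\zeta(a,t)$, $a>0$, are either all nonnegative or all nonpositive. If $\gamma(s)\ne\gamma(t)$, this follows from the monotonicity of $\partial\psi$. Otherwise $\zeta(a,s)-\zeta(a,t)$ does not depend on $a$.

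Subtracting (5) at the two times, and using $|\zeta|\le b$, therefore gives

$$|\gamma(s)-\gamma(t)|+\int|\zeta(a,s)-\zeta(a,t)|\rho(a,t)\,da\le\|X(s)-X(t)\|_M. \tag{10}$$

Let $t\ge\varepsilon A$. Choose $s_j\in[t-\varepsilon A,t]$ with $\gamma(s_j)\to p:=\sup_{[t-\varepsilon A,t]}\gamma$. For $a\le A$,

$$\psi'_-(u(a,t))\le\psi'_-(ap)\le\liminf_j\zeta(a,s_j).$$

By Fatou's lemma and (10),

$$\int_0^A(\psi'_-(u)-\zeta)_+\,\rho\,da\le V(t)-V(t-\varepsilon A).$$

Using the infimum of $\gamma$ gives the same bound for $(\zeta-\psi'_+(u))_+$. Consequently

$$\int_0^\infty d\,\rho\,da\le2\big(V(t)-V(t-\varepsilon A)\big)+2R(A).$$

For $t<\varepsilon A$ the left side is at most $2R(0)$. Now apply (6) and (8).

### Part (c)

Let $\theta(t)$ equal $\psi'_+(0)$, $\psi'_-(0)$ or $v(t)/\mu(t)$, according as $\gamma(t)$ is positive, negative or zero. If $\psi$ is differentiable at $0$, then $\theta=0$.

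Otherwise $b\ge\beta(0)>0$, so $\mu$ has bounded variation. Also $\inf\mu>0$, and by (5) $\theta$ is the projection of $v/\mu$ onto $\partial\psi(0)$. In both cases $\theta$ has bounded variation.

The difference $\zeta-\theta$ equals $\psi''((0,a\gamma])$ for $\gamma\ge0$, and $-\psi''((a\gamma,0))$ for $\gamma<0$. Given $A$ and $t$, let $q$ and $p$ be the infimum and supremum of $\gamma$ on $[(t-\varepsilon A)_+,t]$. For $a\le\min(A,t/\varepsilon)$, (7) gives

$$d(a,t)\le\operatorname*{osc}_{[t-\varepsilon a,t]}\theta+\psi''\big([aq,ap]\setminus\{0\}\big).$$

For $x\ne0$, the change of variable $a\mapsto x/a$ shows that $\{a\in(0,A]:aq\le x\le ap\}$ has measure at most $A^2(p-q)/|x|$. With $K=\Lambda+\int|x|^{-1}\nu(dx)$, Fubini's theorem and (10) give

$$\int_0^A\psi''\big([aq,ap]\setminus\{0\}\big)\,da\le KA^2(p-q)\le KA^2\big(V(t)-V((t-\varepsilon A)_+)\big).$$

Use this for $a\in(A/2,A]$ with $A=2^j$, $j\in\mathbb Z$, and use $d\le2b$ for $t<\varepsilon a$. From (6) and (8),

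$$E_\varepsilon\le\varepsilon\int_0^\infty a\,(2b+\operatorname{Var}\theta)\,\bar\rho\,da+\varepsilon KV(T)\sum_{j\in\mathbb Z}2^{3j}\bar\rho(2^{j-1}).$$

The integral is finite because $b(a)\le\beta(0)+KMa$. The sum is at most $64\int a^2\bar\rho\,da$ because $\bar\rho$ is nonincreasing. ∎

## 5. Proof of Theorem 3

If $\rho$ has bounded support, then $r(\varepsilon)=O(\varepsilon)$ and (9) proves the theorem. Otherwise $Q(A)=\int_A^\infty\rho\,da$ is positive and continuous, $Q(0)=\mu$, and $A^pQ(A)\to0$ as $A\to\infty$. We take $z_p=0$.

The force will contain trains of short pulses. In the limit equation, each pulse stretches many linkages beyond a kink of $\psi$, and they resist the motion. At a suitable $\varepsilon$, the delay averages the pulses and few linkages pass that kink.

**Parameters.** For $k\ge1$ put

$$m_k=4^{-k},\quad s_k=\sum_{j>k}m_j,\quad\tau_k=2^{-k-1},\quad t_k=3\tau_k,\quad J_k=[2\tau_k,t_k].$$

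Define $K_k>1$ by $m_kK_k^{p-1}=32$. Choose a smooth $1$-periodic function $\phi_k$ of mean $1$, with $0\le\phi_k\le8K_k$, whose support in $[0,1]$ lies in $(0,1/(4K_k))$. Put

$$C_k=2^k\|\phi_k'\|_\infty,\qquad c_k=\frac{\tau_k}{8C_k+4}.$$

We choose numbers $A_k\ge k$ inductively and set

$$h_k=4Q(A_k),\qquad\ell_k=A_kh_k,\qquad\delta_k=\tau_kh_k/4 .$$

The requirements are:

1. $Q(A_k/K_k)\ge K_k^pQ(A_k)$.
2. $C_kh_k\le\tau_k$ and $8K_kh_k\le\mu m_k$.
3. For $k\ge2$, $\ell_k<\ell_{k-1}$ and $Q(\ell_k/\delta_{k-1})\ge\mu-\delta_{k-1}$.
4. $c_k\,r(\varepsilon)\ge k\,\eta(\varepsilon)$ for all $\varepsilon\le1/A_k$.

Conditions 2–4 hold for all large $A_k$, since $AQ(A)\to0$ and $\eta=o(r)$. Condition 1 holds for arbitrarily large $A_k$. Otherwise the positive function $A^pQ(A)$ would eventually increase along a geometric sequence of ratio $K_k$.

By condition 2 we can choose $P_k\in[C_kh_k,2C_kh_k]$ such that $\tau_k/P_k$ is a positive integer. Set $\varepsilon_k=P_k/A_k\le1/A_k$.

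**Potential and force.** Let

$$\psi(u)=\sum_k m_k(|u|-\ell_k)_+,\qquad g_k(t)=h_k\,\phi_k(t/P_k)\,\mathbf 1_{J_k}(t),\qquad v=v_*+\sum_kg_k .$$

Here $v_*\in C^1([0,1])$ is nondecreasing, $v_*(0)=0$, and $v_*=\mu s_k$ on $J_k$. Such a function exists because the increments $\mu4^{-k-1}$ occur across gaps of length $2^{-k-2}$.

The $g_k$ are smooth, have disjoint supports, and satisfy $|g_k'|\le2^{-k}$. Hence $v\in C^1([0,1])$. The potential is even, convex and $1$-Lipschitz. Condition 2 gives $g_j\le\mu m_j$, and therefore

$$0\le v\le\mu s_k+g_k\quad\text{on }[0,t_k]. \tag{11}$$

**Lower bound for $z_{\varepsilon_k}$.** Take $\varepsilon=\varepsilon_k$ and $x(t)=\int_{-\infty}^tg_k$. For $a\le A_k$ the delay $\varepsilon_ka$ is at most one period $P_k$. So

$$0\le u_x(a,t)\le h_kP_k/\varepsilon_k=\ell_k,\qquad\psi'_-(u_x(a,t))\le s_k .$$

On $J_k$ it follows that

$$\dot x+N_-[x]\le g_k+\mu s_k+Q(A_k)=v+h_k/4 .$$

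Before $J_k$ we have $x=0$, which is a subsolution since $v\ge0$. As $x(t_k)=\tau_kh_k$, Lemma 6 gives

$$z_{\varepsilon_k}(t_k)\ge\tfrac34\tau_kh_k. \tag{12}$$

**Upper bound for $z_0$.** Suppose $t\le t_k$ and $\gamma=\gamma(t)>\delta_k$. Equation (2) and condition 3 give

$$v(t)=\gamma+\sum_jm_jQ(\ell_j/\gamma)>\delta_k+s_k(\mu-\delta_k)+m_kQ(\ell_k/\gamma)\ge\mu s_k+m_kQ(\ell_k/\gamma).$$

By (11) and condition 1,

$$m_kQ(\ell_k/\gamma)<g_k(t)\le32K_kQ(A_k)\le m_kQ(A_k/K_k).$$

Thus $g_k(t)>0$ and $\ell_k/\gamma>A_k/K_k$, that is, $\gamma<K_kh_k$. The set $\{g_k>0\}$ has measure at most $\tau_k/(4K_k)$. Therefore

$$z_0(t_k)\le\delta_k+\tfrac14\tau_kh_k=\tfrac12\tau_kh_k. \tag{13}$$

Finally, $r(\varepsilon_k)\le P_k+Q(A_k)\le(2C_k+1)h_k$. Together with (12), (13) and condition 4, this yields

$$E_{\varepsilon_k}\ge\tfrac14\tau_kh_k\ge c_k\,r(\varepsilon_k)\ge k\,\eta(\varepsilon_k).\qquad∎$$

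## 6. A Liouville theorem

In this section $\varepsilon=1$, and $X_*=(\rho,v)$ denotes time-independent data with velocity $\gamma$. For an $f$-solution $Z$, write $w=\dot Z$. Call a time *good* if $Z$ is differentiable there and both differential inequalities hold. Almost every time is good.

We use the symmetry $(Z,\psi(u),v)\mapsto(-Z,\psi(-u),-v)$. We also use the following consequence of (3), obtained by integrating the differential inequalities and applying Fatou's lemma.

**Closure.** A locally uniform limit of $M$-Lipschitz $f_n$-solutions, with $f_n\to0$ in $L^1_{\rm loc}$, is a solution.

**Lemma 7.** *Given $M,\eta>0$, there is $h\in(0,\frac12]$ with the following property. Let $Z$ be $M$-Lipschitz and an $(\eta/4)$-solution near $[t-2h,t]$. If $t$ is good and $w(t)>\eta$, then $w\ge w(t)-\eta$ almost everywhere on $(t-2h,t)$.*

*Proof.* Extend $\rho$ by zero to negative ages and put

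$$\omega(\tau)=\int_{\mathbb R}\beta(M|a|)\,|\rho(a+\tau)-\rho(a)|\,da .$$

Then $\omega(\tau)\to0$ as $\tau\downarrow0$. Indeed, translations are continuous in $L^1$, and the part of the integral over $a>A$ is at most $2\int_A^\infty\beta(Ma)\rho\,da$. Choose $h$ so that $\omega\le\eta/2$ on $[0,2h]$.

Let $s\in(t-2h,t)$ be good, with $Z(s)<Z(t)$. Then

$$
\begin{aligned}
N_-[Z](t)&=\int_{-\infty}^t\psi'_-(Z(t)-Z(r))\rho(t-r)\,dr\\
&\ge\int_{-\infty}^t\psi'_+(Z(s)-Z(r))\rho(t-r)\,dr\ \ge\ N_+[Z](s)-\omega(t-s).
\end{aligned}
$$

Hence $w(s)\ge w(t)-\eta>0$.

Since $w(t)>0$, we have $Z<Z(t)$ just to the left of $t$. Let $(s_0,t)$ be the largest such interval contained in $(t-2h,t)$. On it $w\ge w(t)-\eta>0$ almost everywhere, so $Z(s_0)<Z(t)$. By maximality, $s_0=t-2h$. ∎

**Theorem 8.** *Under (L), every Lipschitz solution $Z$ on $(-\infty,0]$ is affine with slope $\gamma$.*

*Proof.* Let $Z$ be $M$-Lipschitz, and write $u=u_Z$. Put $W=\operatorname{ess\,sup}w$ and $e=W-w\ge0$. We first show that $W\le\max(\gamma,0)$. Suppose instead that $W>\max(\gamma,0)$, and take $h$ from Lemma 7 with $\eta=W/4$.

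*Step 1.* We claim that there is a constant $C$ such that

$$e(s)\le e(t)+C\int_s^te \tag{14}$$

for all good times $s,t$ with $t-h\le s<t$ and $e(t)\le W/4$.

Put $I=\int_s^te\le2Mh$. For every $a$,

$$u(a,s)-u(a,t)=[Z(t-a)-Z(s-a)]-[Z(t)-Z(s)]\le I .$$

Let $B$ be the closed set $\{a\ge0:u(a,s)\ge u(a,t)\}$. Outside $B$ we have $\psi'_+(u(a,s))\le\psi'_-(u(a,t))$. Since $e(s)-e(t)\le N_+[Z](s)-N_-[Z](t)$, we obtain

$$e(s)-e(t)\le\int_B\big[\psi'_+(u(a,s))-\psi'_-(u(a,s)-I)\big]\rho(a)\,da. \tag{15}$$

The integrand is nonnegative for all $a$. If $\psi'$ is Lipschitz, (14) follows at once.

Now assume the second alternative in (L). Lemma 7 gives $Z(t)-Z(s)\ge W(t-s)/2$. So for $a\in B$, the mean of $w$ over $(s-a,t-a)$ is at least $W/2$. This interval therefore contains a good time $r$ with $w(r)\ge W/2$.

By Lemma 7 again, $w\ge W/4$ almost everywhere on $(r-2h,r)\supset(s-a-h,s-a)$. In other words, $u(\cdot,s)$ has slope at least $W/4$ on $[a,a+h]$, for every $a\in B$.

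For each $j\ge0$ such that $B$ meets $[jh,(j+1)h]$, let $a_j$ be the least point of the intersection. The intervals $[a_j,a_j+h]$ cover $B$. On the $j$-th interval, $|u(\cdot,s)|\le Y_j:=M(j+2)h$. Also

$$
\begin{aligned}
\int_{-Y_j}^{Y_j}[\psi'_+(x)-\psi'_-(x-I)]\,dx
&=\psi(Y_j)-\psi(Y_j-I)-\psi(-Y_j)+\psi(-Y_j-I)\\
&\le2I\,\beta(Y_j+I).
\end{aligned}
$$

Changing variables $x=u(a,s)$ on each interval bounds the right side of (15) by

$$\frac{8I}{W}\sum_{j\ge0}\beta(M(j+4)h)\,\|\rho\|_{L^\infty(jh,(j+2)h)} .$$

Each interval $(n-1,n)$ meets at most $h^{-1}+3$ of the intervals $(jh,(j+2)h)$, and for these $(j+4)h\le3n$. So the sum is finite by (L). This proves (14).

*Step 2.* Gronwall's inequality gives $e(s)\le e(t)\exp(C(t-s))$ for $s,t$ as in (14). Repeat this with steps of length between $h/2$ and $h$. The bound then holds for all good $s<t$ for which its right side is at most $W/4$.

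There are good times at which $e$ is arbitrarily small. Hence there are times $t_n<0$ with $e\le1/n$ almost everywhere on $(t_n-n,t_n)$. Thus $Z(t_n+t)-Z(t_n)\to Wt$ locally uniformly on $(-\infty,0]$. By closure, $Wt$ is a solution, which forces $W=\gamma$. This is a contradiction.

*Step 3.* By symmetry we now have $\min(\gamma,0)\le w\le\max(\gamma,0)$. This settles the case $\gamma=0$. If $\gamma>0$, then $w\le\gamma$ implies $u(a,t)\le a\gamma$. Therefore

$$w\ge v-N_+[Z]\ge v-F_+(\gamma)=\gamma,$$

where we used $F_+(\gamma)=F_-(\gamma)$. The case $\gamma<0$ is symmetric. ∎

**Corollary 9.** *Assume (L). Let $Z_n$ be $M$-Lipschitz on $(-\infty,0]$ and solve the equation on $(-T_n,0)$ with data $X_n$, where $T_n\to\infty$. Put $f_n=\|X_n-X_*\|_M$.*

*(i) If $f_n\to0$ in $L^1(-A,0)$ for every $A$, then $Z_n(t)-Z_n(0)\to\gamma t$ locally uniformly.*

*(ii) If $f_n\to0$ in $L^\infty(-A,0)$ for every $A$, then $\dot Z_n\to\gamma$ in $L^\infty(-1,0)$.*

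*Proof.* By change of data, $Z_n$ is an $f_n$-solution for $X_*$. Part (i) follows from the Arzelà–Ascoli theorem, closure and Theorem 8.

For (ii), regard $Z_n$ as a $\delta_n$-solution on $(-2,0)$, with constants $\delta_n\to0$. If the claim fails, then along a subsequence there are good times $t_n\in(-1,0)$ with $|\dot Z_n(t_n)-\gamma|\ge2\eta>0$. We may assume that $t_n$ converges.

If $\gamma\neq0$, part (i) and (3) give $N_\pm[Z_n](t_n)\to F_+(\gamma)=F_-(\gamma)=v-\gamma$. Then $\dot Z_n(t_n)\to\gamma$, a contradiction.

If $\gamma=0$, we may assume by symmetry that $\dot Z_n(t_n)\ge2\eta$. For large $n$, Lemma 7 gives $Z_n(t_n)-Z_n(t_n-2h)\ge2h\eta$. This contradicts (i). ∎

## 7. Proofs of Theorems 4 and 5

### Proof of Theorem 4

Write $\xi(t)=z(t)-\gamma_\infty t$. Fix $t_0,A\ge0$, and let $M\ge|\gamma_\infty|$ be a Lipschitz constant of $z$ on $(-\infty,t_0]$. Let $y$ equal $z$ up to time $t_0-A$ and continue afterwards with slope $\gamma_\infty$.

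For $t>t_0$ and $a\le t-t_0+A$ we have $u_y(a,t)=a\gamma_\infty$. By change of data, $y$ is therefore an $f$-solution for $X$ on $(t_0,\infty)$, with

$$f(t)=\|X(t)-X_\infty\|_M+2\int_{t-t_0+A}^\infty\beta(Ma)\rho_\infty(a)\,da .$$

Applying Lemma 6 in both directions gives

$$\sup_{t\ge t_0}|\xi(t)-\xi(t_0-A)|\le\operatorname*{osc}_{[t_0-A,t_0]}\xi+\int_{t_0}^\infty\|X-X_\infty\|_M\,dt+2\int_A^\infty a\,\beta(Ma)\rho_\infty\,da. \tag{16}$$

Taking $t_0=A=0$ proves (a).

For (b), suppose first that $v$ is bounded. By (a), $|u_z(a,t)|\le C(1+a)$ for all $t\ge0$. By (4) and (H), $N_\pm[z]$ are bounded. So $z$ is Lipschitz on all of $\mathbb R$, and $M$ in (16) can be chosen independently of $t_0$.

Apply Corollary 9(i) to $Z_n=z(t_n+\cdot)$, for an arbitrary sequence $t_n\to\infty$. It shows that $\operatorname{osc}_{[t_0-A,t_0]}\xi\to0$ as $t_0\to\infty$, for each fixed $A$. Then (16) gives

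$$\limsup_{t\to\infty}\xi-\liminf_{t\to\infty}\xi\le4\int_A^\infty a\,\beta(Ma)\rho_\infty\,da .$$

Letting $A\to\infty$ proves that $\xi$ converges.

If $v$ is unbounded, let $z^n$ be the solution with $v$ replaced by $v_\infty$ on $[n,\infty)$. Each $z^n(t)-\gamma_\infty t$ has a finite limit. By Lemma 6,

$$\sup_t|z-z^n|\le\int_n^\infty|v-v_\infty|\,dt\to0 .$$

Hence $\xi$ also has a finite limit.

In (c), $v$ is bounded, so $z$ is globally Lipschitz. The claim is Corollary 9(ii) for $Z_n=z(t_n+\cdot)$. ∎

### Proof of Theorem 5

Since $\psi$ is Lipschitz, the equation shows that the $z_\varepsilon$ have a common Lipschitz constant on $(-\infty,T]$. By (10), which does not use the BV hypothesis, $\gamma$ is continuous.

If the theorem fails, there are $\eta>0$, $\varepsilon_n\to0$ and $t_n\to t_*$ in $[\tau,T]$ such that

$$\|\dot z_{\varepsilon_n}-\gamma\|_{L^\infty(t_n-\varepsilon_n,\,t_n)}\ge\eta .$$

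The functions $Z_n(s)=z_{\varepsilon_n}(t_n+\varepsilon_ns)/\varepsilon_n$ are uniformly Lipschitz on $(-\infty,0]$. They solve the equation with $\varepsilon=1$ on $(-t_n/\varepsilon_n,0)$, with data $X(t_n+\varepsilon_ns)$. These data converge to $X(t_*)$ in every $\|\cdot\|_M$, locally uniformly in $s$.

Corollary 9(ii) gives $\dot Z_n\to\gamma(t_*)$ in $L^\infty(-1,0)$. Since $\gamma$ is continuous, this is a contradiction. ∎
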